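\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bdm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bcl}{\mathbf{cl}}
\newcommand{\II}{\mathrm{I\hspace{-1.2pt}I}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that derivatives of non-local harmonic maps\\ induce martingales on tangent bundles}
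\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okazaki showed that the derivative of a harmonic map for a non-local Dirichlet form, taken along an infinitesimal symmetry, sends the associated Markov process to a discontinuous martingale on the tangent bundle of the target. We give a short proof of this theorem. The map and its derivative together solve the harmonic map equation for a field of oblique projections. For every equation of this kind, a pointwise quadratic estimate shows that the generator applied to a solution is a measure, and this measure is the drift of the image process. No stochastic calculus for additive functionals of zero energy is needed, and one hypothesis of the theorem can be dropped.
\end{abstract}

\noindent{\bf MSC2020 Subject Classifications: 58J65, 60J46}

\section{Introduction and main results}

A smooth map between Riemannian manifolds is harmonic exactly when it sends Brownian motion to a martingale. Picard \cite{Pic01} extended this to weakly harmonic maps for strongly local Dirichlet forms. Okazaki \cite{Oka24} extended it to non-local forms, using the martingales with jumps of \cite{Pic91}. In the continuous theory, the derivative of a family of martingales is a martingale on the tangent bundle, called a stochastic Jacobi field \cite{Arn97,AT98}. The main theorem of \cite{Oka26} is a non-local analogue of this fact. Our purpose is to prove it by a shorter and more elementary argument.

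We begin with the definition of martingales from \cite{Pic91,Oka26}. A smooth \emph{connection rule} on a manifold $N$ is a smooth map $\gamma\colon N\times N\to TN$ with $\gamma(x,y)\in T_xN$, $\gamma(x,x)=0$ and $d\gamma(x,\cdot)_x=\mathrm{id}$. It induces a torsion-free connection, for which $\nabla df(x)$ is the Hessian of $y\mapsto f(y)-\langle df(x),\gamma(x,y)\rangle$ at the critical point $x$. A c\`adl\`ag $N$-valued process $Y$ is a semimartingale if $f(Y)$ is one for every $f\in C^\infty(N)$. The It\^o integral $\int\alpha\,d^\gamma Y$ is linear in $\alpha$. It satisfies $\int K\alpha\,d^\gamma Y=\int K\,d(\int\alpha\,d^\gamma Y)$ for locally bounded predictable $K$, and
\begin{equation}\label{ito}
\begin{split}
\int df(Y_-)\,d^\gamma Y={}&f(Y)-f(Y_0)-\frac12\int\nabla df(Y_-)\,d[Y,Y]^c\\
&-\sum_{0<s\le\cdot}\bigl\{f(Y_s)-f(Y_{s-})-\langle df(Y_{s-}),\gamma(Y_{s-},Y_s)\rangle\bigr\}.
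\end{split}
\end{equation}
A semimartingale $Y$ is a \emph{$\gamma$-martingale} if $\int\alpha(Y_-)\,d^\gamma Y$ is a local martingale for every smooth $1$-form $\alpha$.

The target is a properly embedded Riemannian submanifold $M\subset\bbR^d$. Let $\Pi_x$ be the orthogonal projection onto $T_xM$, and put $\Pi_x^\perp=I-\Pi_x$. Let $\II$ be the second fundamental form, and define the Weingarten map by $\langle A_\nu a,\xi\rangle=-\langle\nu,\II(a,\xi)\rangle$. We view $TM$ as a subset of $\bbR^{2d}$. The connection rule on $TM$ introduced in \cite{Oka26} is
\begin{equation}\label{gammacl}
\gamma^{\bcl}\bigl((x,a),(y,b)\bigr)=\Bigl(\Pi_x(y-x),\ \II\bigl(\Pi_x(y-x),a\bigr)-A_{\Pi_x^\perp(y-x)}a+\Pi_x(b-a)\Bigr).
\end{equation}

The domain is a second countable Riemannian manifold $E$ with volume measure $\bdm$. Let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(E;\bdm)$, with generator $\cL$, jump measure $\sJ$ and Hunt process $(Z,\Prob_z,\{\cF^Z_t\})$. We assume the following throughout.
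\begin{description}
\item[(C)] There is no killing part, and $C_0^\infty(E)$ is an operator core for $\cL$. A smooth vector field $\cH$ on $E$, acting in the sense of distributions, has the next two properties.
\item[(C-1)] $\int(\cH f)g\,d\bdm=-\int f\,\cH g\,d\bdm$ whenever $f,g,\cH f,\cH g\in L^1_{loc}(E)$ and $fg$, $(\cH f)g$, $f\,\cH g$ are integrable.
\item[(C-2)] $\cH\cL\phi=\cL\cH\phi$ in $L^2(E;\bdm)$ for every $\phi\in C_0^\infty(E)$.
\end{description}
Fix an open set $D\subset E$. We write $G\Subset D$ if $G$ is open and $\overline G$ is a compact subset of $D$, and we put $\tau_G=\inf\{t>0\mid Z_t\notin G\}$. Let $\cF^D_{loc}$ be the space of functions on $E$ that agree a.e.\ on each $G\Subset D$ with an element of $\cF$. Let $\cD$ consist of the Borel functions $f\in\cF^D_{loc}\cap L^\infty_{loc}(D)$ such that
\begin{description}
\item[(A)] $\displaystyle\int_{G_1\times(E\setminus G_2)}|f(w)|\,\sJ(dzdw)<\infty$ whenever $G_1\Subset G_2\Subset D$.
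\end{description}
Put $\cF_b=\cF\cap L^\infty$, and let $\cF_c$ be the set of elements of $\cF_b$ with compact support in $D$. For $f\in\cD$ and $\psi\in\cF_c$, the Beurling--Deny formula defines
\begin{equation}\label{BD}
\cE(f,\psi)=\frac12\mu^c_{\langle f,\psi\rangle}(D)+\frac12\iint(f(z)-f(w))(\psi(z)-\psi(w))\,\sJ(dzdw).
\end{equation}
For vector-valued functions we sum over the components. Finally, fix a special standard core $\cC$ and put $\cC_D=\cC\cap C_0(D)$.

\begin{thm}[{cf.\ \cite[Theorem 1.6]{Oka26}}]\label{main}
Assume \textup{(C)}. Let $u\colon E\to M$ and its distributional derivative $\cH u$ have components in $\cD$, and suppose that $u$ is harmonic on $D$, that is,
\begin{equation}\label{harm}
\cE(u,\Pi_u\phi)=0\qquad\text{for all }\phi\in(\cC_D)^d.
\end{equation}
Fix a $TM$-valued Borel modification $\bu$ of $(u,\cH u)$ that is quasi-continuous on $D$, and set $\bJ=\bu(Z)$. Then for each $D_1\Subset D$ and q.e.\ $z\in E$, the process $\bJ^{\tau_{D_1}}$ is a $TM$-valued semimartingale and a $\gamma^{\bcl}$-martingale with respect to $(\Prob_z,\{\cF^Z_t\})$.
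\end{thm}

Speaking of the distributional derivative presupposes, as in \cite{Oka26}, that $u$ and $\cH u$ are locally integrable on $E$. In \cite{Oka26} both functions must also satisfy a finite energy condition, called (B), on their expected values at exit times. We do not use that condition.

The proof in \cite{Oka26} starts from the theorem of \cite{Oka24} that $u(Z)$ is a martingale. It then subtracts harmonic extensions from $u$ and $\cH u$. Finally it analyses the zero energy part of $\bJ$ with Nakao's integral and the It\^o formula for Dirichlet processes, separately along vertical and complete lifts. We use none of these tools. Instead, we write $\gamma^{\bcl}$ in terms of a non-orthogonal projection $\bP$ onto the tangent spaces of $TM$, and we check that $\bP(\bu)\cL\bu=0$ weakly. Proposition \ref{key} then treats $u$ and $\cH u$ together. Its point is that $(I-\bP(\bu))\cL\bu$ is controlled by energy measures, so that $\cL\bu$ is itself a measure.

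Several ingredients come from earlier work. The derivative of $\Pi$ is computed in \cite[Proposition 2.1]{Oka26}. The linearization follows the idea of \cite[Lemmas 3.5--3.8]{Oka26}: commute $\cH$ with $\cL$, and regularize test functions along the flow. We shorten that step by using weak convergence. The cut-off formula \eqref{tail} is from \cite{Chen09}. For orthogonal projections and under (B), Proposition \ref{key} is due to \cite{Oka24}, with a different proof. The quadratic estimate \eqref{quad} is familiar from the analysis of fractional harmonic maps (see e.g.\ \cite{Wet21}). The detection of semimartingales by measures goes back to Fukushima (see \cite[Section 5.4]{FOT} and \cite{Fuk99}).

Section \ref{geom} contains the geometry, and Section \ref{pf} proves Theorem \ref{main}. All functions vanish at the cemetery point $\varDelta$. Elements of $\cF$ are taken Borel and quasi-continuous. The letter $C$ denotes constants that may change from line to line.

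\section{It\^o calculus for connection rules given by projections}\label{geom}

Let $N\subset\bbR^k$ be a properly embedded submanifold. A \emph{projection field} on $N$ is a smooth map $P\colon N\to\bbR^{k\times k}$ such that $P(x)^2=P(x)$ and $P(x)$ has range $T_xN$. It defines the connection rule
\[
\gamma_P(x,y)=P(x)(y-x).
\]
The map $N\ni y\mapsto(I-P(x))(y-x)$ and its differential vanish at $y=x$. Hence Taylor's formula gives, for each compact $K\subset N$,
\begin{equation}\label{quad}
|(I-P(x))(y-x)|\le C_K|y-x|^2,\qquad x,y\in K.
\end{equation}
Since $N$ is closed, smooth functions on $N$ extend smoothly to $\bbR^k$. We use such extensions without comment.

\begin{lem}\label{criterion}
Let $Y$ be a semimartingale in $\bbR^k$ with values in $N$. If $\int P(Y_-)\,dY$ is a local martingale, then $Y$ is a $\gamma_P$-martingale.
\end{lem}

\begin{proof}
By It\^o's formula, $Y$ is a semimartingale on $N$. Given a $1$-form $\alpha$, consider the row vector $a(x)=\alpha(x)\circ P(x)$. Then $\alpha=\sum_ia_i\,dy^i$ on $N$, and $aP=a$. The latter identity gives
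\[
\sum_ia_i(x)\{y^i-x^i-\gamma_P^i(x,y)\}=0,\qquad x,y\in N.
\]
Taking the Hessian at $y=x$ gives $\sum_ia_i\nabla dy^i=0$. Now write \eqref{ito} for $f=y^i$, integrate $a_i(Y_-)$ against it, and sum over $i$. Both correction terms vanish, so
\[
\int\alpha(Y_-)\,d^{\gamma_P}Y=\int a(Y_-)\,dY=\int a(Y_-)P(Y_-)\,dY.
\]
This is a local martingale.
\end{proof}

The submanifold $TM=\{(x,a)\mid x\in M,\ \Pi_xa=a\}$ is closed in $\bbR^{2d}$. For $(x,a)\in TM$, let $\Pi'_{x,a}$ be the derivative of $\Pi$ at $x$ in the direction $a$. It is a symmetric matrix. Put
\[
\bP(x,a)=\begin{pmatrix}\Pi_x&0\\ \Pi'_{x,a}&\Pi_x\end{pmatrix}.
\]

\begin{lem}\label{lift}
$\bP$ is a projection field on $TM$, and $\gamma^{\bcl}=\gamma_{\bP}$.
\end{lem}

\begin{proof}
Differentiating $\Pi^2=\Pi$ gives $\Pi'=\Pi'\Pi+\Pi\Pi'$. Hence $\bP^2=\bP$, and $\Pi'$ maps normal vectors to tangent vectors. Differentiating $\mathcal X=\Pi\mathcal X$ for a vector field $\mathcal X$ on $M$ gives $\Pi'_{x,a}\xi=\II(a,\xi)$ for tangent $\xi$. The symmetry of $\Pi'$ then gives $\Pi'_{x,a}\nu=-A_\nu a$ for normal $\nu$. Thus \eqref{gammacl} equals $\bP(x,a)(y-x,b-a)$.

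The velocity $(\xi,\beta)$ at $(x,a)$ of a curve in $TM$ satisfies $\xi=\Pi_x\xi$ and $\beta=\II(\xi,a)+\Pi_x\beta$. It is therefore fixed by $\bP(x,a)$. Since $\operatorname{tr}\bP=\dim TM$, the range of $\bP(x,a)$ is exactly $T_{(x,a)}TM$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

We first set up the test functions. The space $\cF_b$ is stable under Lipschitz functions vanishing at $0$. It is an algebra, and the norm $\|\psi\|_*=\|\psi\|_\infty+\cE(\psi,\psi)^{1/2}$ is submultiplicative \cite[Section 1.4]{FOT}. Hence $F(U)\psi\in\cF_c$ whenever $F$ is smooth, $U\in\cD^k$ and $\psi\in\cF_c$. A \emph{cut-off} for a compact set $K\subset D$ is a function $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $K$.

For $\phi,g\in C_0^\infty(E)$ with disjoint supports, $\int g\,\cL\phi\,d\bdm=-\cE(g,\phi)=\iint\phi(z)g(w)\,\sJ(dzdw)$. Therefore
\begin{equation}\label{J}
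\int_{z\in E}\phi(z)\,\sJ(dzdw)=\cL\phi(w)\,\bdm(dw)\qquad\text{on }E\setminus\supp\phi.
\end{equation}
Countably many sets $\{\phi>0\}\times(E\setminus\supp\phi)$ with $\phi\ge0$ cover the complement of the diagonal. So $\sJ(B\times E)=\sJ(E\times B)=0$ whenever $\bdm(B)=0$.

Let $f\in\cD$, and let $\chi$ be a cut-off for $K$. By (A) and the last remark, the measure $\int_{w\in E}((1-\chi)f)(w)\,\sJ(dzdw)$ has an integrable density $T_\chi f$ on $K$ with respect to $\bdm$. Splitting $f=\chi f+(1-\chi)f$ in \eqref{BD} gives
\begin{equation}\label{tail}
\cE(f,\psi)=\cE(\chi f,\psi)-\int\psi\,T_\chi f\,d\bdm,\qquad\psi\in\cF_c,\ \supp\psi\subset K.
\end{equation}
Combining \eqref{tail} with \eqref{J} and (A), we obtain
\begin{equation}\label{dist}
f\,\cL\phi\in L^1(E;\bdm)\quad\text{and}\quad\cE(f,\phi)=-\int f\,\cL\phi\,d\bdm,\qquad\phi\in C_0^\infty(D).
\end{equation}

For $\psi_n\in\cF_c$, write $\psi_n\wto\psi$ if $\psi_n\to\psi$ in $L^2$, the norms $\|\psi_n\|_*$ are bounded, and the supports lie in one compact subset of $D$. This convergence is preserved by multiplication by $F(U)$ as above.

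\begin{lem}\label{approx}
\begin{enumerate}
\item[(1)] If $\psi_n\wto\psi$, then $\psi\in\cF_c$, $\|\psi\|_*\le\sup_n\|\psi_n\|_*$, and $\cE(f,\psi_n)\to\cE(f,\psi)$ for all $f\in\cD$.
\item[(2)] If $\psi\in\cF_c$ is supported in an open set $G\subset D$, there are $\phi_n\in\cC\cap C_0(G)$ with $\phi_n\wto\psi$. The same holds with $C_0^\infty(E)$ in place of $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sequence converges weakly in $(\cF,\cE_1)$, and it converges boundedly in measure. Now use lower semicontinuity of the norms and \eqref{tail}.

(2) By linearity we may assume $0\le\psi\le1$. Take $g_n\in\cC$ with $g_n\to\psi$ in $\cE_1$. By the definition of a special standard core \cite[Section 1.1]{FOT}, $\cC$ is an algebra and contains some $\chi\in C_0(G)$ equal to $1$ on $\supp\psi$. It is also stable under a bounded $1$-Lipschitz function $\theta$ with $\theta(t)=t$ on $[0,1]$. Put $\phi_n=\chi\,\theta(g_n)$. Finally, $C_0^\infty(E)$ is a special standard core by (C).
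\end{proof}

The next lemma is the only place where the symmetry $\cH$ is used.

\begin{lem}\label{ibp}
Let $f$ and $\cH f$ be locally integrable on $E$, with components in $\cD$.
\begin{enumerate}
\item[(1)] For smooth $F$, we have $\cH(F(f))=dF(f)\,\cH f$ on $D$.
\item[(2)] If $f$ is scalar and $\psi,\cH\psi\in\cF_c$, then $\cE(\cH f,\psi)=-\cE(f,\cH\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C-1), $\cH$ is divergence free, so its local flow $\Phi$ preserves $\bdm$. Given $G\Subset D$, choose $\delta>0$ such that $\Phi_s(\overline G)$ is defined and stays in a compact set $K\subset D$ for $|s|\le\delta$. For bounded $g$ supported in $G$ and $0<s<\delta$, put
\[
g_s=g\circ\Phi_s\ \ (\text{extended by $0$ outside }\Phi_{-s}(G)),\qquad S_sg=\frac1s\int_0^sg_r\,dr.
\]
Both operations contract the $L^2$ and $L^\infty$ norms, and $S_sg\to g$ in $L^2$ as $s\to0$. If $\cH g$ is bounded, then for smooth $\phi$,
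\[
\frac{d}{dr}\int g_r\phi\,d\bdm=-\int_Gg\,\cH(\phi\circ\Phi_{-r})\,d\bdm=\int(\cH g)_r\,\phi\,d\bdm.
\]
Hence
\begin{equation}\label{quot}
(g_s-g)/s=S_s\cH g.
\end{equation}

(1) We may assume $F(0)=0$. Take $g=\chi f$, where $\chi$ is a cut-off supported in $G$. By \eqref{quot} and Taylor's formula, $(F(g)_s-F(g))/s\to dF(g)\,\cH g$ in $L^2$. The same quotient tends to $\cH(F(g))$ as a distribution.

(2) For $\phi\in C_0^\infty(D)$, formula \eqref{dist} and conditions (C-1) and (C-2) give
\begin{equation}\label{smooth}
\cE(\cH f,\phi)=-\int\cH f\,\cL\phi\,d\bdm=\int f\,\cL\cH\phi\,d\bdm=-\cE(f,\cH\phi).
\end{equation}
The three integrability requirements of (C-1) are supplied by \eqref{dist}. In particular, $\cE(\cH\phi,\phi)=0$.

Now take $G\supset\supp\psi$. The Fr\'echet space of smooth functions supported in $K$ embeds continuously in $(\cF,\cE_1)$, by the closed graph theorem. So for $\phi\in C_0^\infty(G)$ we have $\frac{d}{dr}\cE(\phi_r,\phi_r)=2\cE(\cH\phi_r,\phi_r)=0$. It follows that $\|S_s\phi\|_*\le\|\phi\|_*=\|\phi_s\|_*$.

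Let $g\in\cF_c$ be supported in $G$, and choose $\phi^n\in C_0^\infty(G)$ with $\phi^n\wto g$. The bounds just proved give $\phi^n_s\wto g_s$ and $S_s\phi^n\wto S_sg$. They also give $\|S_sg\|_*\le\sup_n\|\phi^n\|_*$, so $S_sg\wto g$ as $s\to0$.

Take $g=\psi$, and apply \eqref{smooth} to $S_s\phi^n$, noting that $\cH S_s\phi^n=(\phi^n_s-\phi^n)/s$. Letting $n\to\infty$ and using \eqref{quot}, we get
\[
\cE(\cH f,S_s\psi)=-\cE\bigl(f,(\psi_s-\psi)/s\bigr)=-\cE(f,S_s\cH\psi).
\]
Since $S_s\psi\wto\psi$ and $S_s\cH\psi\wto\cH\psi$ as $s\to0$, the claim follows.
\end{proof}

We turn to the process. Below, a \emph{smooth measure} means a finite measure, possibly signed or vector-valued, that charges no set of zero capacity. Statements about $Z$ hold under $\Prob_z$ for q.e.\ $z$. We use three textbook facts.

\begin{description}
\item[Revuz correspondence] \cite[Section 5.1]{FOT}. A smooth measure $\mu$ determines a continuous additive functional $A^\mu$ of finite variation. It is linear in $\mu$ and increasing if $\mu\ge0$. For bounded Borel $b$ we have $A^{b\mu}=\int b(Z)\,dA^\mu$, and $A^{b\bdm}=\int b(Z_s)\,ds$ if $b$ is also integrable. If $R_1$ is the $1$-resolvent and $g$ is bounded and Borel, then
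\begin{equation}\label{revuz}
\int g(z)\,\Ex_z\Bigl[\int_0^\infty e^{-t}\,dA^\mu_t\Bigr]\bdm(dz)=\int R_1g\,d\mu.
\end{equation}

\item[L\'evy system] \cite[Section 4.3]{CF}. Let $F$ be a $\sJ$-integrable Borel function on $E\times E$ that vanishes on the diagonal. Then $\mu(dz)=\int_{w\in E}F(z,w)\,\sJ(dzdw)$ is smooth, and $\sum_{0<s\le t}F(Z_{s-},Z_s)-A^\mu_t$ is a local martingale. As there is no killing part, $Z$ never jumps from $E$ to $\varDelta$.

\item[Energy measures] \cite[Theorem 5.2.3]{FOT}. For $f,g\in\cF_b$ there is a smooth measure $\mu_{\langle f,g\rangle}$, nonnegative if $f=g$, such that
\begin{equation}\label{product}
\int\psi\,d\mu_{\langle f,g\rangle}=\cE(f,g\psi)+\cE(g,f\psi)-\cE(fg,\psi),\qquad\psi\in\cF_b.
\end{equation}
\end{description}
Recall also that $\cE(f,g)=\lim_{t\to0}t^{-1}\int(f-p_tf)g\,d\bdm$ for $f,g\in\cF$, where $p_t$ is the transition semigroup. Expanding the square and using \eqref{product}, we obtain
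\begin{equation}\label{energy}
\lim_{t\to0}\frac1t\int\psi(z)\,\Ex_z\bigl[(f(Z_t)-f(z))^2\bigr]\,\bdm(dz)=\int\psi\,d\mu_{\langle f,f\rangle},\qquad f,\psi\in\cF_b.
\end{equation}
The following is a special case of \cite[Theorem 5.4.2]{FOT}. We include its short proof.

\begin{lem}\label{drift}
Let $f\in\cF_c$, and let $\lambda$ be a smooth measure with $\cE(f,\psi)=-\int\psi\,d\lambda$ for all $\psi\in\cF_b$. Then $f(Z)-A^\lambda$ is a local martingale.
\end{lem}

\begin{proof}
Put $\mu=f\bdm-\lambda$, so that $\cE_1(f,\psi)=\int\psi\,d\mu$. Taking $\psi=R_1g$ with $g\in C_0(E)$ and using \eqref{revuz}, we get
\[
f(z)=\Ex_z\Bigl[\int_0^\infty e^{-t}\,dA^\mu_t\Bigr]\qquad\text{for a.e.\ }z.
\]
The right-hand side is a difference of integrable $1$-excessive functions, off an exceptional set. So both sides are finite and finely continuous q.e., and the equality holds q.e.\ \cite[Sections 4.1--4.2]{FOT}. By the Markov property, $e^{-t}f(Z_t)+\int_0^te^{-s}\,dA^\mu_s$ is a martingale. Integrating $e^t$ against it gives $f(Z_t)-f(Z_0)-A^\lambda_t$.
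\end{proof}

\begin{prop}\label{key}
Let $P$ be a projection field on a properly embedded submanifold $N\subset\bbR^k$. Let $U\colon E\to N$ be quasi-continuous on $D$, with components in $\cD$, and suppose that
\begin{equation}\label{Peq}
\cE\bigl(U,P(U)^\top\psi\bigr)=0\qquad\text{for all }\psi\in(\cF_c)^k.
\end{equation}
Then for each $D_1\Subset D$, the process $U(Z)^{\tau_{D_1}}$ is a $\gamma_P$-martingale under $\Prob_z$ for q.e.\ $z$.
\end{prop}

\begin{proof}
Let $\eta$ be a cut-off for $\overline{D_1}$ and $\chi$ a cut-off for $\supp\eta$. Put
\[
\rho=\eta^2,\qquad V=\chi U,\qquad Q=I-P(U),\qquad\tau=\tau_{D_1}.
\]
By quasi-continuity, $U$ is bounded q.e.\ on $\supp\chi$. After changing it on a set of zero capacity, we may assume that it maps $\supp\chi$ into a compact subset of $N$.

\medskip\noindent\emph{Step 1: $\cL(\rho U)$ is a measure.}
We claim that some smooth measure $\kappa\ge0$ satisfies
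\begin{equation}\label{dom}
|\cE(\rho U,\psi)|\le\int|\psi|\,d\kappa,\qquad\psi\in(\cF_b)^k.
\end{equation}
Since $\rho U=\rho V$, formula \eqref{product} gives
\[
\cE(\rho U,\psi)=\cE(V,\rho Q^\top\psi)+\cE(V,\rho P(U)^\top\psi)-\int\psi\cdot V\,\cL\rho\,d\bdm-\sum_i\int\psi^i\,d\mu_{\langle\rho,V^i\rangle}.
\]
By \eqref{tail} and \eqref{Peq}, the second term equals $\int\rho\,\psi\cdot P(U)\,T_\chi U\,d\bdm$. So the last three terms obey a bound of the form \eqref{dom}.

For the first term, observe that for all $z\in E$ and $w\in E\cup\{\varDelta\}$,
\begin{equation}\label{pointwise}
\rho(z)\bigl|Q(z)(V(w)-V(z))\bigr|\le C\bigl(|V(w)-V(z)|^2+|\eta(w)-\eta(z)|^2\bigr).
\end{equation}
This is trivial if $\eta(z)=0$. If $\eta(z)$ and $\eta(w)$ are both nonzero, then $V=U$ at both points and \eqref{quad} applies. If $\eta(w)=0$, then $\rho(z)=|\eta(w)-\eta(z)|^2$, and the other factor is bounded. Now \eqref{pointwise} and \eqref{energy}, with the weight $|\psi|\in\cF_b$, yield
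\begin{align*}
|\cE(V,\rho Q^\top\psi)|&=\lim_{t\to0}\frac1t\Bigl|\int\psi(z)\cdot\Ex_z\bigl[\rho(z)Q(z)(V(Z_t)-V(z))\bigr]\,\bdm(dz)\Bigr|\\
&\le C\int|\psi|\,d\Bigl(\mu_{\langle\eta,\eta\rangle}+\sum_i\mu_{\langle V^i,V^i\rangle}\Bigr).
\end{align*}
This proves \eqref{dom}. By the Hahn--Banach theorem, $\cE(\rho U,\cdot)$ extends to a bounded functional on $L^1(\kappa;\bbR^k)$. Hence there is an $\bbR^k$-valued smooth measure $\lambda_0$ with $\cE(\rho U,\psi)=-\int\psi\cdot d\lambda_0$ for all $\psi\in(\cF_b)^k$.

\medskip\noindent\emph{Step 2: the drift of $Y=U(Z)^\tau$.}
If the starting point is outside $\overline{D_1}$, then $\tau=0$ and there is nothing to prove. So let it lie in $\overline{D_1}$. Then $Z_{s-}\in\overline{D_1}$ for $0<s\le\tau$. As there is no killing, $Z_{t\wedge\tau}\in E$ for all $t$, so $Y$ takes values in $N$.

By Lemma \ref{drift}, $(\rho U)(Z)-A^{\lambda_0}$ is a local martingale. The remainder $W=(1-\rho)U$ vanishes on $\overline{D_1}$, so
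\[
W(Z_{t\wedge\tau})=\sum_{0<s\le t\wedge\tau}\mathbf 1_{\overline{D_1}}(Z_{s-})\,W(Z_s).
\]
By (A) and the L\'evy system, this sum is compensated by $(A^{\lambda_1})^\tau$, where $\lambda_1=\mathbf 1_{\overline{D_1}}(T_\rho U)\,\bdm$. Put $\lambda=\lambda_0+\lambda_1$. Then $Y-(A^\lambda)^\tau$ is a local martingale, and in particular $Y$ is a semimartingale.

\medskip\noindent\emph{Step 3: $P$ annihilates the drift.}
By \eqref{tail}, $\cE(U,\psi)=-\int\psi\cdot d\lambda$ for every $\psi\in(\cF_c)^k$ supported in $D_1$. Take $\psi=P(U)^\top\phi$ with $\phi\in C_0^\infty(D_1)^k$. Then \eqref{Peq} shows that the measure $\mathbf 1_{D_1}P(U)\lambda$ is zero. For all but countably many $s\in(0,\tau)$ we have $Y_{s-}=U(Z_s)$ and $Z_s\in D_1$. Since $A^\lambda$ is continuous,
\[
\int_0^{t\wedge\tau}P(Y_{s-})\,dA^\lambda_s=A^{\mathbf 1_{D_1}P(U)\lambda}_{t\wedge\tau}=0.
\]
Therefore $\int P(Y_-)\,dY$ is a local martingale, and Lemma \ref{criterion} applies.
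\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{approx}, equation \eqref{harm} holds for all $\phi\in(\cF_c)^d$. Let $\phi_1,\phi_2\in C_0^\infty(D)^d$. By Lemma \ref{ibp}\,(1),
\[
\cH(\Pi_u\phi_2)=\Pi_u\cH\phi_2+\Pi'_{\bu}\phi_2\in(\cF_c)^d.
\]
So Lemma \ref{ibp}\,(2) and \eqref{harm} give $\cE(\cH u,\Pi_u\phi_2)=-\cE(u,\Pi'_{\bu}\phi_2)$. For $\phi=(\phi_1,\phi_2)$ it follows that
\[
\cE\bigl(\bu,\bP(\bu)^\top\phi\bigr)=\cE(u,\Pi_u\phi_1)+\cE(u,\Pi'_{\bu}\phi_2)+\cE(\cH u,\Pi_u\phi_2)=0.
\]
By Lemma \ref{approx} again, this holds for all $\phi\in(\cF_c)^{2d}$. Proposition \ref{key}, with $N=TM$, $P=\bP$ and $U=\bu$, shows that $\bJ^{\tau_{D_1}}$ is a $TM$-valued semimartingale and a $\gamma_{\bP}$-martingale under $\Prob_z$ for q.e.\ $z$. By Lemma \ref{lift}, $\gamma_{\bP}=\gamma^{\bcl}$.
\end{proof}

\end{document}
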